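\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}

\title[Girsanov's Equation of Higher Order]{Uniqueness, Self-Similar Solutions and Absence of Strong Solutions for Girsanov's Equation of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girsanov's equation $dX=|X|^\alpha dB$ is the classical example of an SDE without uniqueness. Its higher order version $X^{(n)}=|X|^\alpha\dot B$ has been studied as a model for the stochastic wave equation, so far for $n=2$ and, in a restricted range of exponents, for $n=3$.

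We determine the laws of all solutions for every $n\ge2$ and every $\alpha>0$. For non-zero initial data the solution is pathwise unique, never reaches the rest point, and explodes precisely if $\alpha>1$. For zero initial data and $\alpha<1$, every solution waits and then follows one and the same self-similar process. If $\alpha$ is below a number $\alpha_n>1/2$, this process is not a function of the noise, and the only strong solution is zero. In particular, the pathwise uniqueness theorem of Bass, Burdzy and Chen for $n=1$ fails in every higher order.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The Classification Problem for Girsanov's Equation}
In 1962 Girsanov \cite{Gi} observed that $dX=|X|^\alpha dB$ has many solutions if $\alpha<1/2$. This article is about the equation in which the same noise drives the $n$-th derivative. Put $\sigma(x)=|x|^\alpha$ with $\alpha>0$, and write $Z=(Z^0,\dots,Z^{n-1})=(X,X',\dots,X^{(n-1)})$. The equation is
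\begin{align}\label{SDE}
 dZ^j_t=Z^{j+1}_t\,dt\quad(0\le j\le n-2),\qquad dZ^{n-1}_t=\sigma(X_t)\,dB_t,\qquad Z_0=z\in\R^n.
\end{align}
The origin is a rest point. For $\alpha<1$ the coefficient fails to be Lipschitz on the whole hyperplane $\{z_0=0\}$. For $n\ge 2$ the argument of Yamada and Watanabe \cite{YW} does not apply, because the noise acts on one coordinate and its size depends on another.

The equation is scale invariant. For $\alpha\ne1$ set
\begin{align}\label{kappa}
 \kappa_j=\frac{n-1/2}{1-\alpha}-j,\qquad 0\le j\le n-1.
\end{align}
If $Z$ is a solution and $c>0$, then $(c^{-\kappa_j}Z^j_{ct})_{j}$ is a solution driven by $c^{-1/2}B_{ct}$. A solution is called self-similar if these maps preserve its law.

\begin{problem}
For all $n$, $\alpha$ and $z$, find all solutions of \eqref{SDE}, and decide whether they reach the origin or explode.
\end{problem}

What is known depends on the order.

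\subsubsection*{(I) First Order}
Pathwise uniqueness holds for $\alpha\ge1/2$ by \cite{YW}. For $\alpha<1/2$, the theory of Engelbert and Schmidt \cite{ES} shows that there is exactly one law of a solution that spends no time at zero. Bass, Burdzy and Chen \cite{BBC} proved that this solution is strong, and pathwise unique in its class.

\subsubsection*{(II) Second Order}
Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} introduced the case $n=2$ as a first step towards wave equations with multiplicative noise. They proved uniqueness for $z\neq0$ and $\alpha>1/2$, non-uniqueness for $z=0$ and $\alpha<1$, and explosion for $z\ne0$ and $\alpha>1$. Their main tool transforms the solution into integrated Brownian motion by a change of space and time. Mueller, Neuman, Salins and Truong \cite{MNST} extended short-time uniqueness for $z\ne0$ to all $\alpha>-1/2$.

\subsubsection*{(III) Higher Order}
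This transformation is not available for $n\ge3$. Mueller and Truong \cite{MT} proved strong uniqueness for $n=3$, $z\ne0$ and $3/4<\alpha<1$. We know of no result for $n\ge4$, and of none on explosion or on solutions from the origin for $n\ge 3$. Whether the theorem of \cite{BBC} has an analogue appears to have been unknown even for $n=2$.

\begin{notation}
A solution is a continuous adapted process satisfying \eqref{SDE} up to its explosion time, where $B$ is a Brownian motion for a filtration $(\cF_t)$ with the usual conditions. It is strong if it is adapted to the augmented filtration of $B$. It spends no time at zero if $\{t:Z_t=0\}$ is almost surely a Lebesgue null set. We write $E=\R^n\setminus\{0\}$.
\end{notation}

\subsection{Main Result}

\begin{theorem}\label{main}
Let $n\ge2$.

\textbf{(I)} For $\alpha>0$ and $z\ne0$, Equation \eqref{SDE} has a pathwise unique strong solution. Almost surely it never visits the origin. It explodes almost surely if $\alpha>1$, and does not explode if $\alpha\le1$. Its law is denoted by $P^z$.

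\textbf{(II)} For $0<\alpha<1$ there is exactly one law $P^0$ of a solution from the origin that spends no time at zero. It is self-similar. As $z\to0$, $P^z\to P^0$ weakly, and in total variation after restriction to $[t,\infty)$ for any $t>0$.

If $Z$ is any solution from the origin and $S=\inf\{t:Z_t\ne0\}$, then on $\{S<\infty\}$ the conditional law of $Z_{S+\cdot}$ given $\cF_S$ is $P^0$.

\textbf{(III)} There is $\alpha_n\in(1/2,1]$ such that, for $0<\alpha<\alpha_n$, the solution with law $P^0$ is not a measurable function of $B$. For these $\alpha$ the only strong solution from the origin is $Z\equiv0$, and pathwise uniqueness fails among solutions that spend no time at zero.
\end{theorem}

For $\alpha\ge1$ the coefficients are locally Lipschitz, so zero is the only solution from the origin. For $\alpha<1$ every law of the waiting time $S$ can be realized. Hence parts (I) and (II) answer the Problem for all $n\ge2$.

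Two observations replace the time change. The first is that the flow of \eqref{SDE} preserves volume when $n\ge2$. Together with scaling, this forces the logarithm of the size of $Z$ to drift upwards. The second is that nearby solutions are pushed apart whenever $X$ crosses zero. A delay $\delta$ between their crossing times produces a difference in the last coordinate with variance of order $\int_{-1}^1(|t+\delta|^\alpha-|t|^\alpha)^2dt$, which is much larger than $\delta^2$ if $\alpha\le1/2$.

\begin{rem}
Part (III) includes the whole range of \cite{BBC}, as well as the square root coefficient. We do not determine the optimal $\alpha_n$. In particular, we do not decide whether the self-similar solution is strong for $\alpha$ close to $1$.
\end{rem}

\subsection{Connection to Other Scale Invariant SDEs}
The study of a self-similar Markov process through the additive structure of its logarithm goes back to Lamperti \cite{La}. General results on entrance from the origin are in \cite{DDK} for the line and in \cite{KRSY} for higher dimensions. We argue directly, and the main point is to find the sign of the drift.

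D\"oring \cite{Do} constructs self-similar solutions of singular SDEs on the line by starting afresh near zero, proving that limit points are not trapped, and showing uniqueness within a class of solutions that spend no time at zero. Section \ref{S2} follows this scheme, with different estimates. The use of scaling and positivity to get uniqueness from a singular point is due to Bass and Pardoux \cite{BP}.

As in Tsirelson's example \cite{Ts}, the additional randomness in part (III) enters at time $0+$. Luo and Zhao \cite{LZ} recently studied this phenomenon for elliptic equations with a scale-critical drift. Our proof uses the link between separation of trajectories and relative entropy, known for smooth flows from Baxendale \cite{Ba}; see also \cite{BBPS}. Since the coefficient in \eqref{SDE} is too rough to be linearized, we work with pairs of solutions.

\subsection*{Organization of the Article}
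Section \ref{S1} treats non-zero initial data, and Section \ref{S2} constructs $P^0$. Section \ref{S3} describes the effect of a zero of $X$ on two nearby solutions. Section \ref{S4} contains the entropy argument and completes the proof.

\section{Proofs}

For $\alpha=1$ the coefficients are globally Lipschitz, and It\^o's formula for $\log|Z|$ shows that the origin is not reached. From now on $\alpha\ne1$. Let $\iota=1$ if $\alpha<1$ and $\iota=-1$ if $\alpha>1$. This is the common sign of the $\kappa_j$. Define
\[
 D_\lambda z=(\lambda^{|\kappa_j|}z_j)_j,\qquad \|z\|=\max_j|z_j|^{1/|\kappa_j|},\qquad Q=\sum_j|\kappa_j|.
\]
Then $\|D_\lambda z\|=\lambda\|z\|$ and $\Leb\{\|z\|\le r\}=2^nr^Q$. Scaling says that $D_{1/\lambda}Z_{\lambda^\iota t}$ is a solution whenever $Z$ is. For $\alpha<1$ we have $Q>n^2/2\ge2$, so in both cases
\begin{align}\label{Q}
 Q>1+\iota.
\end{align}
We write $T_r=\inf\{t:\|Z_t\|=r\}$. The constants $c,C$ may change from line to line.

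For $\alpha<1$ we will use the elementary inequality
\begin{align}\label{ineq}
 |\sigma(x)-\sigma(y)|\le\min\big(|x|^{\alpha-1}|x-y|,\ |x-y|^\alpha\big).
\end{align}
In this case linear growth also gives, uniformly in $\alpha$,
\begin{align}\label{mom}
 \E\sup_{s\le t}|Z_s|^2\le C_t(1+|z|^2).
\end{align}

By \emph{stability} we mean the following standard facts. Suppose that continuous coefficients converge locally uniformly under a common linear growth bound, and that the initial points converge. Then the solutions, together with their Brownian motions, are tight, and every limit point solves the limiting equation \cite{SV}. If the limit is pathwise unique, strong solutions driven by the same $B$ converge locally uniformly in probability \cite[Lemma 1.1]{GK}. For $\alpha>1$ we use stability only after truncating $\sigma$ at a large level.

\subsection{Solutions Away from the Origin}\label{S1}
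Let $\zeta$ be the first time at which $Z$ reaches the origin or explodes.

\begin{lemma}\label{local}
For $z\in E$, Equation \eqref{SDE} has a pathwise unique strong solution up to $\zeta$. The laws $P^z$ form a strong Markov family. For open sets $O,D\subset E$, the probability $P^z(Z_t\in O,\ Z_s\in D\text{ for all }s\le t)$ is lower semicontinuous in $z$. The kernel $P_t(z,A)=P^z(Z_t\in A,\ t<\zeta)$ satisfies
\begin{align}\label{sub}
 \int_E P_t(z,A)\,dz\le\Leb(A).
\end{align}
\end{lemma}

\begin{proof}
Weak solutions exist because $\sigma$ is continuous. Pathwise uniqueness needs proof only for $\alpha<1$. By conditioning at the time when two solutions separate, it suffices to show that two solutions $Z,\tilde Z$ from $z\in E$ agree up to a positive stopping time.

As in \cite{GLMNS,MNST}, we use that $X$ initially behaves like a power of $t$. Let $m$ be the least index with $z_m\ne0$, and stop when $t=1$ or $|Z^m_t-z_m|=|z_m|/2$. Until then,
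\[
 |X_t|\ge ct^m\ge ct^{n-1},\qquad |X_t-\tilde X_t|\le t^{n-1}\sup_{s\le t}|Z^{n-1}_s-\tilde Z^{n-1}_s|.
\]
By \eqref{ineq}, $|\sigma(X_t)-\sigma(\tilde X_t)|\le C\sup_{s\le t}|Z^{n-1}_s-\tilde Z^{n-1}_s|$. The inequalities of Doob and Gronwall show that the solutions agree. Strong existence and uniqueness in law follow from \cite{YW}, and uniqueness in law gives the strong Markov property. Lower semicontinuity follows from stability and the portmanteau theorem.

For \eqref{sub}, approximate $\sigma$ by smooth functions $\sigma_k$ with bounded derivatives. Since $n\ge2$, the It\^o and Stratonovich forms of the equation coincide, and the vector fields
\[
 V_0=\sum_{j\le n-2}z_{j+1}\partial_j,\qquad \sigma_k(z_0)\partial_{n-1}
\]
are divergence free. The corresponding stochastic flows therefore preserve Lebesgue measure \cite{Ku}. For open $A$, stability shows that $P_t(z,A)$ is at most the lower limit of the approximating transition probabilities. Fatou's lemma and outer regularity give \eqref{sub}.
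\end{proof}

\begin{lemma}\label{minor}
\textbf{(a)} If $F\subset E$ is compact, $O\subset E$ is open and non-empty, and $t>0$, then $\inf_{z\in F}P_t(z,O)>0$.

\textbf{(b)} There is a probability measure $\nu$ with compact support in $E$ with the following properties. For each compact $F\subset E$ there is $c>0$ such that, for all large $K$,
\[
 P^z(Z_1\in\cdot\,,\ T_K\wedge T_{1/K}>1)\ge c\,\nu,\qquad z\in F.
\]
Moreover, $P^\nu(T_K<T_{1/K})>0$ for all large $K$.
\end{lemma}

\begin{proof}
Let $E_\pm=\{\pm z_0>0\}$. Two points of the same half-space can be joined, in any prescribed time, by a path $(x,x',\dots,x^{(n-1)})$ with $x$ smooth and nowhere zero. This path solves the controlled equation with control $x^{(n)}/\sigma(x)$. As $\sigma$ is smooth near the range of $x$, the support theorem \cite{SV72} shows that every tube around the path has positive probability.

From a point of $E$ with $z_0=0$, the process enters at once the half-space given by the sign of the first non-zero coordinate. By lower semicontinuity, for small $s$ we have $P_s(\cdot,E_+)>0$ in a neighbourhood of $(0,1,0,\dots,0)$, and this neighbourhood meets $E_-$. The same holds with the signs reversed. The Markov property now gives $P_t(z,O)>0$ for all $z\in E$. By lower semicontinuity and compactness, for large $K$,
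\begin{align}\label{access}
 \inf_{z\in F}P^z(Z_t\in O,\ T_K\wedge T_{1/K}>t)>0.
\end{align}
This proves (a).

Fix a ball $D$ with closure in $E_+$. The $i$-fold bracket of $V_0$ with $\sigma\partial_{n-1}$ is $\pm\sigma\partial_{n-1-i}$ plus a combination of the $\partial_j$ with $j>n-1-i$. Thus the parabolic H\"ormander condition holds in $D$, and the process killed on leaving $D$ has a jointly smooth transition density \cite{IK}. At some time $s<1$ this density is bounded below on a product $O\times O'$ of two balls. Let $\nu$ be uniform on $O'$ and apply \eqref{access} with $t=1-s$.

Finally, from every point of $D$ there is a path as above on which $x$ stays above a fixed positive constant and ends at an arbitrarily large value. This gives the last claim.
\end{proof}

By (a), the exit time from a compact subset of $E$ has bounded mean. We now show that the process prefers to move outwards.

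\begin{proposition}\label{drift}
There are $K>1$ and $t_0>0$ such that
\begin{align}\label{out}
 \inf_{\|z\|=1}P^z\big(\text{there is }t<t_0\wedge T_{1/K}\text{ with }\|Z_t\|>K\big)>\tfrac34.
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1):} Take $K_0$ large enough for Lemma \ref{minor}(b) with $F=\{\|z\|=1\}$, and start from a point of $F$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $\|Z\|$ has changed by a factor $K_0^{\pm1}$. Write $\|Z_{\tau_i}\|=K_0^{S_i}$, and let $U_i\in F$ be the corresponding dilate of $Z_{\tau_i}$.

By scaling, the conditional law of $(S_{i+1}-S_i,U_{i+1})$ given the past depends only on $U_i$. By Lemma \ref{minor}(b), it dominates a fixed non-zero measure, and it gives probability at least $c$ to an upward step. Hence $U$ is uniformly ergodic. Let $\Pi$ be its kernel, let $f(u)=\E^uS_1$, and let $\mu$ be the stationary mean of $f$. Then $g=\sum_{i\ge0}(\Pi^if-\mu)$ is bounded, and
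\begin{align}\label{mart}
 S_i+g(U_i)-i\mu
\end{align}
is a martingale with bounded increments.

\textbf{Step 2):} We claim that $\mu>0$. Suppose that $\mu\le0$. For a large integer $m$, let $N$ be the first $i$ with $|S_i|=m$. Then
\[
 W_i=m+\|g\|_\infty-S_{i\wedge N}-g(U_{i\wedge N})
\]
is a non-negative submartingale bounded by $Cm$.

Fix an integer $L>2\|g\|_\infty+1$. On $\{N>i\}$, the next $L$ steps are all upwards with conditional probability at least $c$. In that case $N\le i+L$ or $|W_{i+L}-W_i|\ge1$. Since $\E(W_{i+L}-W_i)^2\le\E W_{i+L}^2-\E W_i^2$, we obtain
\[
 cP(N>i)\le P(i<N\le i+L)+\E W_{i+L}^2-\E W_i^2.
\]
Summing over multiples of $L$ gives $\E N\le Cm^2$. Optional stopping gives $P(S_N=-m)\ge1/2-C/m$.

Put $r=K_0^{-m}$ and $t=m^3/r$. Each step before $N$ has conditional mean duration at most $C/r$, so $P(\tau_N>t)\le C/m$. For large $m$ it follows that $P^z(T_r\le t)\ge1/3$ on $F$. By scaling, $P^z(T_{2r}\le2t)\ge1/3$ whenever $1\le\|z\|\le2$. Also by scaling, the mean time spent in $\{0<\|z\|\le4r\}$ during the $r^\iota$ time units after $T_{2r}$ is at least $cr^\iota$. As $r^\iota\le t$, \eqref{sub} yields
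\[
 cr^\iota\le\int_0^{3t}\int_E P_s\big(z,\{\|\cdot\|\le4r\}\big)\,dz\,ds\le Cm^3r^{Q-1}.
\]
For large $m$ this contradicts \eqref{Q}.

\textbf{Step 3):} Azuma's inequality for \eqref{mart} gives $P^z(S_i\le\mu i/2)\le Ce^{-ci}$, uniformly on $F$. Reaching $-m$ takes at least $m$ steps. So for large $m$, with probability at least $9/10$, $S$ never reaches $-m$ and reaches $m+1$ within $\lceil2(m+1)/\mu\rceil$ steps. The duration of these steps has bounded mean. Thus \eqref{out} holds with $K=K_0^m$ and $t_0$ large.
\end{proof}

\begin{cor}\label{escape}
Part (I) of Theorem \ref{main} holds. If $\alpha<1$, then
\begin{align}\label{small}
 P^z(\|Z_t\|\le\eps t)\le C\eps^c,\qquad z\in E,\quad t>0,\quad 0<\eps<1,
\end{align}
and the constants can be chosen locally uniformly in $\alpha\in(0,1)$.
\end{cor}

\begin{proof}
Cut the path into stages. A stage that starts at $\|Z\|=\rho$ ends when $\|Z\|$ reaches $K\rho$ or $\rho/K$, or after time $t_0\rho^\iota$, whichever comes first. During a stage $\log_K\|Z\|$ drops by at most one. By \eqref{out}, it rises by one with conditional probability at least $3/4$. From any stage on, its increments therefore dominate those of a simple random walk with upward probability $3/4$.

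Consequently $\|Z\|$ stays away from zero and grows exponentially in the number of stages. If $\alpha>1$, the durations are summable and $Z$ explodes. If $\alpha<1$, \eqref{mom} excludes explosion. This proves part (I).

Let $\alpha<1$. The same comparison gives
\[
 P^z\big(\inf_t\|Z_t\|\le\eps\|z\|\big)\le C\eps^c.
\]
It also shows that the mean number of stages starting in a shell $\{K^j\le\|\cdot\|<K^{j+1}\}$ is bounded uniformly in $j$ and $z$. Summing their durations, the mean time needed to enter $\{\|\cdot\|\ge\rho\}$ is at most $C\rho$. These two bounds, both applied with $\sqrt\eps$, give \eqref{small} for $t=1$. The general case follows by scaling.

The constants depend only on $K$ and $t_0$. The set $\{\|z\|=1\}$ is compact and does not depend on $\alpha$, and the event in \eqref{out} is open jointly in $\alpha$ and the path. By stability, \eqref{out} holds with the same $K$ and $t_0$ for all nearby exponents.
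\end{proof}

\subsection{Construction of the Self-Similar Solution}\label{S2}
In the rest of the article $\alpha<1$.

\begin{proposition}\label{entrance}
Part (II) of Theorem \ref{main} holds. Under $P^0$, the law of $Z_t$ is absolutely continuous for every $t>0$. The joint law of this solution and its Brownian motion is unique.
\end{proposition}

\begin{proof}
\textbf{Step 1):} We show that the initial point is forgotten. Fix $\eta>0$. By \eqref{mom}, \eqref{small} and scaling, there is a compact $F\subset E$ with
\[
 P_t(z,D_tF)\ge1-\eta\qquad\text{whenever }0<\|z\|\le t.
\]
Let $0<\|z\|,\|z'\|\le2^{-N}$ and $s_i=2^{i-N}$. We couple the two processes at the times $s_0,\dots,s_N=1$. Call $i<N$ good if both lie in $D_{s_i}F$ at time $s_i$. At a good index, Lemma \ref{minor}(b) and scaling allow us to make them equal at time $s_{i+1}$ with probability at least $c=c(F)$. Once equal, they are kept equal.

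The expected number of indices that are not good is at most $2\eta N$. So there are at least $N/2$ good ones with probability at least $1-4\eta$. Hence
\[
 \sup_A|P_1(z,A)-P_1(z',A)|\le4\eta+(1-c)^{N/2}.
\]
With scaling, this shows that for each $t>0$ the law $P_t(z,\cdot)$ converges in total variation, as $z\to0$, to a probability measure on $E$. The limit is absolutely continuous, because by \eqref{sub} so is the average of $P_t(z,\cdot)$ over any small ball.

\textbf{Step 2):} By stability, the laws $P^z$ are tight as $z\to0$, and each limit point solves \eqref{SDE} from the origin. By Step 1 and the Markov property, their restrictions to $[t,\infty)$ converge in total variation. So there is only one limit point $P^0$, and $P^0(Z_t=0)=0$ for all $t>0$. In particular no time is spent at zero. The scaling relation between the $P^z$ passes to the limit, so $P^0$ is self-similar.

\textbf{Step 3):} Let $Z$ be any solution from the origin. Part (I), applied at rational times, shows that $Z\ne0$ on $(S,\infty)$. On $\{S<\infty\}$, the conditional law of $Z_{S+\eps+\cdot}$ given $\cF_{S+\eps}$ is therefore $P^{Z_{S+\eps}}$. As $\eps\to0$, this converges almost surely to $P^0$. Hence $Z_{S+\cdot}$ has conditional law $P^0$ given $\cF_S$. If no time is spent at zero, then $S=0$, which proves uniqueness.

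Finally, the zeros of $X$ are isolated as long as $Z\ne0$. Thus $dB=\sigma(X)^{-1}\mathbf 1_{\{X\ne0\}}dZ^{n-1}$ after $S$, and the law of $Z_{S+\cdot}$ determines its joint law with the increments of $B$.
\end{proof}

\subsection{Separation of Nearby Solutions}\label{S3}
Call $z$ \emph{regular} if, $P^z$-almost surely, $X_0X_1\ne0$ and $X'$ does not vanish at any zero of $X$ in $[0,1]$.

\begin{lemma}\label{regular}
Lebesgue almost every $z$ is regular.
\end{lemma}

\begin{proof}
The first requirement follows from \eqref{sub}. For $n=2$ the second follows from part (I). Let $n\ge3$, and suppose that $X$ has a double zero in $[0,1]$ and that $|Z|\le L$ on $[0,2]$. Then, for every $\eps<1$, the process spends time at least $\eps$ before time $2$ in
\[
 \{|z|\le L,\ |z_1|\le L\eps,\ |z_0|\le L\eps^2\}.
\]
This set has volume $O(\eps^3)$. By \eqref{sub}, the probability of the event, integrated over the initial point, is $O(\eps^2)$ and hence zero.
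\end{proof}

To get past the exponent $1/2$, we let the exponent vary. In the rest of this subsection $\alpha_k\to\bar\alpha\in(0,1/2]$. For each $k$, let $Z,\tilde Z$ be solutions with exponent $\alpha_k$, driven by the same Brownian motion and started from distinct deterministic points of $E$. Put $\Delta=\tilde Z-Z$. We mostly suppress the index $k$, and all limits are taken as $k\to\infty$. ``With high probability'' means with probability tending to one.

Let $\bar\sigma(x)=|x|^{\bar\alpha}$ and
\[
 J(\eps)=\int_\eps^1y^{2\alpha-2}\,dy.
\]
We have $J(\eps)\le C\eps^{\alpha-1}$. Since $\bar\alpha\le1/2$, Fatou's lemma shows that $J(\eps_k)\to\infty$ whenever $\eps_k\to0$.

\begin{lemma}\label{cross}
Suppose that $Z_0$ stays bounded, that $X_0=-r$ with $r>0$ and $r\to0$, and that $X_0'\to v>0$. Suppose also that
\begin{align}\label{tiny}
 J(|\Delta_0|/r)\ge\exp(r^{-4}).
\end{align}
Let $T$ be the first time at which $X=r$. Then, with high probability, $T<\infty$ and $|\Delta_T|\ge\exp(r^{-3})|\Delta_0|$.
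\end{lemma}

\begin{proof}
Define
\[
 x(s)=X_{rs}/r,\qquad x(s)+\eps u(s)=\tilde X_{rs}/r,
\]
where $\eps=\max_jr^{j-1}|\Delta^j_0|$. Then $\max_{j<n}|u^{(j)}(0)|=1$. Let $p,q$ be the Taylor polynomials of degree $n-1$ of $x,u$ at $0$, and let $I$ denote $(n-1)$-fold integration from $0$. With $\eta=r^{n-3/2+\alpha}$ and a Brownian motion $b$, the equations become
\[
 x=p+\eta IN,\qquad u=q+\eta IM,
\]
where
\[
 dN=\sigma(x)\,db,\qquad dM=h\,db,\qquad h=\frac{\sigma(x+\eps u)-\sigma(x)}\eps,\qquad N_0=M_0=0.
\]
By \eqref{ineq}, $|h|\le|x|^{\alpha-1}|u|$. Since the solutions are strong, we may use the same $b$ for all $k$.

We have $p(s)\to\bar p(s)=v(s-s_0)$ with $s_0=1/v$. Passing to a subsequence, we may assume that $q\to\bar q\ne0$. On $[0,3s_0]$ the processes $N$ are tight and $\eta\to0$, so $x\to\bar p$ in $C^1$ in probability. We stop all processes if $x'$ leaves $[v/2,2v]$ during this interval, which with high probability does not happen. Let $\tau$ be the zero of $x$, and let $\tau_p$ be the zero of $p$ near $s_0$.

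Put $G=J(\eps)^{1/2}$ and $\rho=G^{-2}$. Since $\eps\le|\Delta_0|/r$, Condition \eqref{tiny} gives $G\ge\exp(r^{-4}/2)$. In particular $G$ grows faster than every power of $1/\eta$. Moreover,
\begin{align}\label{scales}
 \eps\to0,\qquad \rho/\eps\ge c\eps^{-\alpha}\to\infty,\qquad J(\rho)\le CG^{2-2\alpha}.
\end{align}

\textbf{Step 1):} We bound $u$ before the crossing. Let $A=1+\sup_{[0,3s_0]}|\bar q|$, and stop if $|u|$ reaches $A$. For $s<\tau$ we have
\[
 \langle M\rangle_s\le CJ(|x(s)|)\le C|x(s)|^{\alpha-1}.
\]
By Doob's inequality, the probability that $|M|$ exceeds $\lambda2^{i/2}$ before $x$ reaches $-2^{-i}$ is at most $C\lambda^{-2}2^{-\alpha i}$. Summing over $i$ gives
\begin{align}\label{Mbound}
 |M_s|\le\Xi\,|x(s)|^{-1/2},\qquad s<\tau,
\end{align}
for a tight sequence of random variables $\Xi$. Therefore
\begin{align}\label{ubound}
 |u'-q'|\le C\eta\Xi|x|^{-1/2},\qquad |u-q|\le C\eta\Xi\qquad\text{on }[0,\tau).
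\end{align}
In particular, with high probability $|u|$ does not reach $A$ by time $\tau$.

\textbf{Step 2):} We show that $u(\tau)$ is not too small. On compact subsets of $[0,s_0)$, $h$ converges uniformly in probability to $\bar\sigma'(\bar p)\bar q$. Write $\gamma(s)=(s_0-s)^{n-1}/(n-1)!$. Using \eqref{Mbound} near $\tau$, and then the stochastic Fubini theorem, we get
\[
 \frac{u(\tau)-q(\tau)}\eta=\int_0^\tau\frac{(\tau-s)^{n-2}}{(n-2)!}M_s\,ds\longrightarrow\int_0^{s_0}\gamma\,\bar\sigma'(\bar p)\,\bar q\,db
\]
in probability. From $p(\tau)=-\eta IN(\tau)$ we also get
\[
 \frac{\tau-\tau_p}\eta\longrightarrow-\frac1v\int_0^{s_0}\gamma\,\bar\sigma(\bar p)\,db.
\]
Since $\bar\sigma'(y)=\bar\alpha\bar\sigma(y)/y$, the two limits combine to
\[
 \frac{u(\tau)-q(\tau_p)}\eta\longrightarrow\frac1v\int_0^{s_0}\gamma(s)\,\bar\sigma(\bar p(s))\Big(\frac{\bar\alpha\,\bar q(s)}{s-s_0}-\bar q'(s_0)\Big)\,db_s.
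\]
If the integrand vanished identically, then $\bar\alpha\bar q(s)=\bar q'(s_0)(s-s_0)$. Differentiating and using $\bar\alpha\ne1$ would give $\bar q=0$. So the limit is a non-degenerate Gaussian variable. As $q(\tau_p)$ is deterministic, it follows that $|u(\tau)|\ge2\eta^2$ with high probability.

Let $\tau_1$ be the time at which $x=-\rho$, and put $a=u(\tau_1)$. By \eqref{ubound}, $|u(\tau)-a|\le C(1+\Xi)/G$. Thus $\eta^2\le|a|\le A$ with high probability, and we work on this event.

\textbf{Step 3):} We identify the size of the increment of $M$ at the crossing. Define $w>0$ by
\[
 w^2=\frac1{v\eps^2}\int_{-\rho}^\rho\big(\sigma(y+\eps a)-\sigma(y)\big)^2\,dy.
\]
This number is known at time $\tau_1$. By \eqref{ineq}, the difference in the integrand is at most $C\eps(|y|+\eps)^{\alpha-1}$ in absolute value. For $y\ge A\eps$ it is at least $c\eps|a|y^{\alpha-1}$, by the mean value theorem. Together with \eqref{scales}, this gives
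\begin{align}\label{w}
 c\eta^2G\le w\le CG.
\end{align}
In particular $G^{1-\alpha}=o(w)$. Since $\langle M\rangle_{\tau_1}\le CJ(\rho)$, we have $\sup_{s\le\tau_1}|M_s|/w\to0$ in probability.

Let $\tau_2$ be the first time after $\tau_1$ at which $x=1$ or $|M|\ge\eta^{-1/2}w$. With high probability, $|u'|\le C\eta^{1/2}w$ on $[\tau_1,\tau_2]$. We split this interval into two parts.

While $|x|\le\rho$, we have $|u-a|\le C\rho w\le C/G$. By \eqref{ineq},
\[
 \Big|h-\frac{\sigma(x+\eps a)-\sigma(x)}\eps\Big|\le CG^{-\alpha}\big(|x+\eps a|+\eps\big)^{\alpha-1}.
\]
The right-hand side has $L^2(ds)$ norm at most $CG^{1-\alpha}=o(w)$. Since $x'\to v$ uniformly, this part contributes at most $(1+o(1))w^2$ to $\langle M\rangle$. It contributes exactly $(1+o(1))w^2$ if $x(\tau_2)\ge\rho$.

While $\rho\le x\le1$, we have $|u|\le A+Cx\eta^{1/2}w$. This part contributes at most $CJ(\rho)+C\eta w^2=o(w^2)$.

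Hence the martingale $(M_{\cdot\wedge\tau_2}-M_{\tau_1})/w$ has total bracket at most $1+o(1)$ in probability, and its supremum is tight. It follows that $x(\tau_2)=1$ with high probability, and then that the bracket tends to $1$. By the Dambis--Dubins--Schwarz theorem, $M_{\tau_2}/w$ converges in law to a standard Gaussian variable.

With high probability we therefore have $T=r\tau_2$ and, by \eqref{w},
\[
 |u^{(n-1)}(\tau_2)|\ge\eta|M_{\tau_2}|-1\ge c\eta^4G.
\]
Finally, $|\Delta_T|\ge\eps r^{2-n}|u^{(n-1)}(\tau_2)|$ and $|\Delta_0|\le C\eps r^{2-n}$. Since $G\ge\exp(r^{-4}/2)$, the claim follows.
\end{proof}

By the symmetry $(Z,B)\mapsto(-Z,-B)$, the lemma also applies to downward crossings.

\begin{proposition}\label{ratio}
Suppose that $Z_0$ and $\tilde Z_0$ converge to a point $z$ that is regular for the exponent $\bar\alpha$. Let $R_k=|\Delta_1|/|\Delta_0|$. Then
\[
 \lim_{\Lambda\to\infty}\limsup_kP(R_k<1/\Lambda)=0,
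\]
and, for every $\Lambda>0$,
\[
 \liminf_kP(R_k>\Lambda)\ge P^z(X_0X_1<0).
\]
Here $P^z$ refers to the exponent $\bar\alpha$.
\end{proposition}

\begin{proof}
Use the same $B$ for all $k$. By stability, $Z$ and $\tilde Z$ converge uniformly on $[0,1]$, in probability, to the solution $\bar Z$ from $z$ with exponent $\bar\alpha$. Choose $d_k\to0$ such that $\sup_{[0,1]}|\Delta|\le d_k$ with high probability. Then choose $r=r_k\to0$ so slowly that $r\ge\sqrt{d_k}$ and $J(\sqrt{d_k})\ge\exp(r^{-4})$.

While $|X|\ge\ell$, where $0<\ell\le1$, we have $|\sigma(\tilde X)-\sigma(X)|\le|\Delta|/\ell$ by \eqref{ineq}. By It\^o's formula, the drift and the bracket of $\log|\Delta|$ then grow at rate at most $C\ell^{-2}$. So, between two stopping times in $[0,1]$ with $|X|\ge\ell$ in between, $\log|\Delta|$ changes by $O(\ell^{-2})$ in probability. Taking $\ell$ small and fixed shows that $\log R_k$ is tight on the event that $\bar X$ has no zero in $[0,1]$.

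On the complementary event, $\bar X$ has finitely many zeros, all simple and in $(0,1)$. With high probability, $\{t\le1:|X_t|\le r\}$ consists of one interval near each of them, and $X$ crosses each interval monotonically. The $i$-th entrance into $[-r,r]$ takes place at a stopping time. At that time $Z$ converges to the value of $\bar Z$ at its $i$-th zero, and \eqref{tiny} holds with high probability.

We apply the strong Markov property and Lemma \ref{cross} to these intervals in turn. Each of them increases $\log|\Delta|$ by at least $r^{-3}$, with high probability. The remaining intervals change it by $O(r^{-2})$ in probability. Hence $R_k\to\infty$ in probability on this event, which contains $\{\bar X_0\bar X_1<0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S4}
Consider pairs $Y=(Z,\tilde Z)$ of solutions driven by the same Brownian motion, and let $\Pi_t$ be their transition kernel on $E\times E$. Let $\Theta$ change the sign of all derivatives of odd order in both components, and put $\hat\Pi_t(y,A)=\Pi_t(\Theta y,\Theta A)$. For a random vector with density $f$, let $\cH=-\int f\log f$ be its entropy.

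\begin{lemma}\label{entropy}
Let $Y_0$ be independent of $B$, with a bounded density of compact support. Then $Y_t$ has a bounded density $f_t$ and finite entropy. Define two probability measures by
\[
 \mathbf P(dy,dy')=f_1(y)\,dy\,\Pi_1(y,dy'),\qquad \hat{\mathbf P}(dy,dy')=f_2(y')\,dy'\,\hat\Pi_1(y',dy).
\]
Then, for every Borel set $A$,
\begin{align}\label{KL}
 \cH(Y_2)-\cH(Y_1)\ge\mathbf P(A)\log\frac1{\hat{\mathbf P}(A)}-\log2.
\end{align}
\end{lemma}

\begin{proof}
We first prove the identity of measures
\begin{align}\label{dual}
 dy\,\Pi_t(y,dy')=dy'\,\hat\Pi_t(y',dy).
\end{align}
Replace $\sigma$ by a smooth function, as in Lemma \ref{local}. Then $s\mapsto\sigma(X_s)$ is $C^1$, so the stochastic integral is defined pathwise by integration by parts. If $X$ solves the equation on $[0,t]$, then $s\mapsto X_{t-s}$ solves it with the Brownian motion $(-1)^n(B_t-B_{t-s})$. Hence the inverse of the flow $\phi_t$ has the law of $\Theta\phi_t\Theta$. Since $\phi_t$ preserves volume, \eqref{dual} follows for smooth coefficients. To pass to the limit, integrate against products of functions in $C_c(\R^{2n})$ and use part (I), stability and dominated convergence.

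By \eqref{dual}, Lebesgue measure is invariant, so $f_t\le\sup f_0$. Together with \eqref{mom}, this shows that $f_t\log f_t$ is integrable. The measures $\mathbf P$ and $\hat{\mathbf P}$ have densities $f_1(y)$ and $f_2(y')$ with respect to the measure \eqref{dual} for $t=1$. The relative entropy of $\mathbf P$ with respect to $\hat{\mathbf P}$ is therefore
\[
 \E\log\frac{f_1(Y_1)}{f_2(Y_2)}=\cH(Y_2)-\cH(Y_1).
\]
Relative entropy decreases under restriction to the partition $\{A,A^c\}$, which gives \eqref{KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (I) and (II) are contained in Corollary \ref{escape} and Proposition \ref{entrance}. Let $\mathcal S$ be the set of $\alpha\in(0,1)$ for which the solution with law $P^0$ is a measurable function of $B$. We show that no sequence in $\mathcal S$, constant or not, converges to a point of $(0,1/2]$. This gives the existence of the threshold in part (III).

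\textbf{Step 1):} Fix $\alpha\in\mathcal S$, and write the solution as $\Phi(B)$. Let $Y=(Z,\tilde Z)$ start from the uniform law on $[-1,1]^{2n}$, independently of $B$. For $t\ge1$ put
\[
 Z^{(t)}_s=D_{1/t}Z_{ts},\qquad \tilde Z^{(t)}_s=D_{1/t}\tilde Z_{ts},\qquad B^{(t)}_s=t^{-1/2}B_{ts},
\]
and let $Y^{(t)}=(Z^{(t)},\tilde Z^{(t)})$. By Proposition \ref{entrance} and stability, $(Z^{(t)},B^{(t)})$ converges in law to $(\Phi(B),B)$ as $t\to\infty$. The law of $B^{(t)}$ is fixed, and $\Phi$ is a limit in Wiener measure of continuous maps. It follows that $Z^{(t)}-\Phi(B^{(t)})\to0$ in probability. The same holds for $\tilde Z$, so
\begin{align}\label{sync}
 \sup_{s\le2}|Z^{(t)}_s-\tilde Z^{(t)}_s|\longrightarrow0\qquad\text{in probability}.
\end{align}

By \eqref{mom}, the second moments of $Y^{(t)}_1$ are bounded, so their entropies are bounded above. Undoing the dilation gives $\cH(Y_t)\le2Q\log t+C$. Since $\cH(Y_1)$ is finite, there are arbitrarily large $t$ with
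\begin{align}\label{bounded}
 \cH(Y^{(t)}_2)-\cH(Y^{(t)}_1)=\cH(Y_{2t})-\cH(Y_t)\le2Q.
\end{align}

\textbf{Step 2):} Suppose that $\alpha_k\in\mathcal S$ and $\alpha_k\to\bar\alpha\in(0,1/2]$. For each $k$, choose $t$ large in Step 1. We obtain pairs $Y^{[k]}$ with exponent $\alpha_k$ that satisfy \eqref{bounded}, whose initial points tend to zero, and for which the supremum in \eqref{sync} tends to zero in probability.

By stability, every limit point of the first components is a solution from the origin with exponent $\bar\alpha$. As \eqref{small} is locally uniform in the exponent, this solution is almost surely non-zero at each positive time. By part (II) its law is $P^0$. Thus $Y^{[k]}_s\to(\bar Z_s,\bar Z_s)$ in law for $s=1,2$, where $\bar Z$ has law $P^0$.

\textbf{Step 3):} Let $\mathbf P_k$ and $\hat{\mathbf P}_k$ be the measures of Lemma \ref{entropy} for $Y^{[k]}$. For $y=(z,\tilde z)$ write $d(y)=|z-\tilde z|$, and put
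\[
 A_\Lambda=\{(y,y'):d(y')>\Lambda d(y)\}.
\]
The laws of $\bar Z_1$ and $\Theta\bar Z_2$ are absolutely continuous. By Lemma \ref{regular}, these points are almost surely regular. The two components of $Y^{[k]}_s$ are almost surely distinct, since $Y^{[k]}_s$ has a density. By Skorokhod's representation theorem and Fatou's lemma, we may therefore integrate Proposition \ref{ratio} over the initial points.

Under $\mathbf P_k$, the pair $y'$ is obtained by running the equation for unit time from $y$, which has the law of $Y^{[k]}_1$. Hence, for every $\Lambda$,
\[
 \liminf_k\mathbf P_k(A_\Lambda)\ge P^0(X_1X_2<0)>0,
\]
where positivity follows from Lemma \ref{minor}(a).

Under $\hat{\mathbf P}_k$, the pair $\Theta y$ is obtained by running the same equation from $\Theta y'$, which has the law of $\Theta Y^{[k]}_2$. Now $A_\Lambda$ is the event that the distance contracts by more than the factor $\Lambda$. Hence
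\[
 \lim_{\Lambda\to\infty}\limsup_k\hat{\mathbf P}_k(A_\Lambda)=0.
\]
By \eqref{KL}, $\cH(Y^{[k]}_2)-\cH(Y^{[k]}_1)\to\infty$. This contradicts \eqref{bounded}, because $Q$ stays bounded along the sequence.

\textbf{Step 4):} Let $\alpha\in(0,1)\setminus\mathcal S$. The coupling of \cite{YW} gives two solutions with law $P^0$ that are driven by the same $B$ and are conditionally independent given $B$. They differ with positive probability, so pathwise uniqueness fails.

Finally, suppose that $Z$ is a strong solution from the origin with $P(S<\infty)>0$. Take $(\cF_t)$ to be the augmented Brownian filtration and condition on $\{S<\infty\}$. Then $Z_{S+\cdot}$ is a function of $(S,B_{\cdot\wedge S})$ and $B'=B_{S+\cdot}-B_S$. By Step 3 in the proof of Proposition \ref{entrance}, the pair $(Z_{S+\cdot},B')$ is independent of $\cF_S$ and is a solution with law $P^0$. Freezing the first argument shows that $Z_{S+\cdot}$ is a function of $B'$ alone. This contradicts $\alpha\notin\mathcal S$, so $Z\equiv0$.
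\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} R.F. Bass, K. Burdzy and Z.-Q. Chen: Pathwise uniqueness for a degenerate stochastic differential equation. {\it Ann. Probab.} {\bf 35} 2385--2418, (2007).

\bibitem{BP} R.F. Bass and \'E. Pardoux: Uniqueness for diffusions with piecewise constant coefficients. {\it Probab. Theory Related Fields} {\bf 76} 557--572, (1987).

\bibitem{Ba} P.H. Baxendale: Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms. {\it Probab. Theory Related Fields} {\bf 81} 521--554, (1989).

\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith: A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. {\it Invent. Math.} {\bf 227} 429--516, (2022).

\bibitem{DDK} S. Dereich, L. D\"oring and A.E. Kyprianou: Real self-similar processes started from the origin. {\it Ann. Probab.} {\bf 45} 1952--2003, (2017).

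\bibitem{Do} L. D\"oring: A jump-type SDE approach to real-valued self-similar Markov processes. arXiv preprint, (2012).

\bibitem{ES} H.J. Engelbert and W. Schmidt: On solutions of one-dimensional stochastic differential equations without drift. {\it Z. Wahrsch. Verw. Gebiete} {\bf 68} 287--314, (1985).

\bibitem{Gi} I.V. Girsanov: An example of non-uniqueness of the solution of the stochastic equation of K. It\^o. {\it Theory Probab. Appl.} {\bf 7} 325--331, (1962).

\bibitem{GLMNS} A. Gomez, J.J. Lee, C. Mueller, E. Neuman and M. Salins: On uniqueness and blowup properties for a class of second order SDEs. {\it Electron. J. Probab.} {\bf 22}, (2017).

\bibitem{GK} I. Gy\"ongy and N. Krylov: Existence of strong solutions for It\^o's stochastic equations via approximations. {\it Probab. Theory Related Fields} {\bf 105} 143--158, (1996).

\bibitem{IK} K. Ichihara and H. Kunita: A classification of the second order degenerate elliptic operators and its probabilistic characterization. {\it Z. Wahrsch. Verw. Gebiete} {\bf 30} 235--254, (1974).

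\bibitem{Ku} H. Kunita: {\sl Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press, 1990.

\bibitem{KRSY} A.E. Kyprianou, V. Rivero, B. \c{S}eng\"ul and T. Yang: Entrance laws at the origin of self-similar Markov processes in high dimensions. {\it Trans. Amer. Math. Soc.} {\bf 373} 6227--6299, (2020).

\bibitem{La} J. Lamperti: Semi-stable Markov processes. I. {\it Z. Wahrsch. Verw. Gebiete} {\bf 22} 205--225, (1972).

\bibitem{LZ} D. Luo and G. Zhao: Strong solvability and its failure for critical SDEs. arXiv:2610.41128, (2026).

\bibitem{MNST} C. Mueller, E. Neuman, M. Salins and G. Truong: An improved uniqueness result for a system of SDE related to the stochastic wave equation. {\it J. Stoch. Anal.} {\bf 1}, (2020).

\bibitem{MT} C. Mueller and G. Truong: Uniqueness of a three-dimensional stochastic differential equation. {\it Involve} {\bf 13}, (2020).

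\bibitem{SV72} D.W. Stroock and S.R.S. Varadhan: On the support of diffusion processes with applications to the strong maximum principle. {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.} {\bf 3} 333--359, (1972).

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan: {\sl Multidimensional Diffusion Processes.} Springer, 1979.

\bibitem{Ts} B.S. Tsirelson: An example of a stochastic differential equation having no strong solution. {\it Theory Probab. Appl.} {\bf 20} 416--418, (1975).

\bibitem{YW} T. Yamada and S. Watanabe: On the uniqueness of solutions of stochastic differential equations. {\it J. Math. Kyoto Univ.} {\bf 11} 155--167, (1971).

\end{thebibliography}
\end{document}
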